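\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{Integrating Leibniz algebras by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This article gives a short proof of S.~Covez's local solution of the coquecigrue problem. His theorem says that every Leibniz algebra is the tangent algebra of a local augmented Lie rack built from an explicit cocycle $I^2(\omega)$, and that for a Lie algebra the rack product is the conjugation of a Lie group. We evaluate $I^2(\omega)$ in closed form and find a change of variables which turns the local action into a linear representation. The rack axioms, the tangent bracket and the comparison with group conjugation are all read off from this representation. It also follows that Covez's rack is locally isomorphic to the rack $u\rhd v=e^{\ad_u}v$, as B.~Dherin and F.~Wagemann expected. We finish with an example in dimension $5$.
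\end{abstract}

\section*{Introduction}

The purpose of this article is to deduce the local integration theorem for Leibniz algebras from one matrix identity. A \textit{(left) Leibniz algebra} is a vector space $\fg$ with a bilinear bracket for which the operators $\ad_u=[u,-]$ satisfy
$$
\ad_{[u,v]}=\ad_u\ad_v-\ad_v\ad_u .
$$
In \cite{Loday}, J.-L.~Loday asked which objects are to these algebras what Lie groups are to Lie algebras. This is the \textit{coquecigrue problem}.

M.K.~Kinyon \cite{Kinyon} showed that differentiating a Lie rack produces a Leibniz algebra, and he integrated the split Leibniz algebras. He also observed that every $\fg$ is the tangent algebra of the \textit{exponential rack} $u\rhd v=e^{\ad_u}v$, but that for a Lie algebra this rack is in general not the group. S.~Covez \cite{Covez} then proved the theorem which concerns us. Write $\fg$ as an extension $\fg_0\oplus_\omega\fa$ of a Lie algebra $\fg_0$ by the left center $\fa$, and let $G_0$ be the simply connected group of $\fg_0$. Then $\fg$ is integrated by the local action
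\begin{equation}\label{action}
g.(h,b)=\big(ghg^{-1},\ g.b+I^2(\omega)(g,h)\big)
\end{equation}
of $G_0$ on $G_0\times\fa$, where $I^2(\omega)$ is an iterated path integral. When $\fg$ is a Lie algebra, this action is the conjugation of a group structure on $G_0\times\fa$. Covez's proof is cohomological. It compares the Leibniz and rack cochain complexes, obtains the cocycle identities from Stokes' theorem, differentiates the iterated integral twice, and relates it to a surface integral in the Lie case.

Two later works are close to ours. B.~Dherin and F.~Wagemann \cite{DW} note that, for a Lie algebra, the exponential rack is locally group conjugation, and they use this rack to integrate $2$-cocycles in another way. They leave open whether Covez's rack is locally isomorphic to theirs, so their argument does not give his theorem. M.~Bordemann and F.~Wagemann \cite{BW} construct a global rack by pulling back $\fg\to\fg_0$ along an equivariant map $G_0\to\fg_0$. The formal part of their proof is brief, but it takes Lie's third theorem as an input, the equivariant map comes from a ten-page appendix, and the cocycle $I^2(\omega)$ does not appear. R.~Hayami \cite{Hayami} has extended their method to Lie--Leibniz triples.

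Our approach starts, as in \cite{DW,BW}, from the linear representation $R$ of $G_0$ on $\fg$ which integrates the left multiplications. The new ingredient is the map
$$
\Phi:\fg_0\oplus\fa\to G_0\times\fa,\qquad \Phi(y,b)=\Big(\exp y,\ \int_0^1\exp(ty).b\,dt\Big),
$$
which is the exponential map of the semidirect product of $G_0$ and $\fa$. We show that the inner integral in $I^2(\omega)$ is, up to a factor $\Ad_g^{-1}$, a block of the matrix $R(g)$, and that the outer integral is the one in $\Phi$. This gives
$$
g.\Phi(v)=\Phi\big(R(g)v\big).
$$
So \eqref{action} is a linear action written in other coordinates, and no cocycle identity for $I^2(\omega)$ has to be checked. In the Lie case $\Phi$ is, near $0$, the exponential map of the group, and the same identity becomes $g(\exp v)g^{-1}=\exp(\Ad_gv)$.

The rack is thus obtained without cohomology, without invariant neighborhoods and without Lie's third theorem. We only need to integrate matrix Lie algebras and representations. The global group in the Lie case requires one more classical fact, the exactness of closed $2$-forms on a simply connected Lie group.

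\medskip
\noindent The article is divided as follows.

\subsection*{Section 1: Leibniz algebras}
We recall the extension by the left center, and read a Leibniz $2$-cocycle as a block triangular representation. This material is standard (cf.\ \cite{LP,Covez}).

\subsection*{Section 2: Lie racks}
We fix the definitions of a local augmented Lie rack and of its tangent bracket, following \cite{FR,Kinyon,Covez}.

\subsection*{Section 3: Lie racks and Leibniz algebras}
The new results are Propositions \ref{closed} and \ref{linear}. Proposition \ref{group} treats the Lie case by a known construction of central extensions, which we give in full. Together they prove the main theorem (Theorem \ref{main}). Two complements follow: the action extends to the whole of $G_0\times\fa$, and the example of \cite{Covez} reduces to a product of two matrices.

\section{Leibniz algebras}

Vector spaces are real and finite-dimensional, and simply connected spaces are connected.

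Let $\fg_0$ be a Lie algebra, $\fa$ a representation of $\fg_0$ and $\omega:\fg_0\times\fg_0\to\fa$ a bilinear map. For $x\in\fg_0$, define an endomorphism of $\fg_0\oplus\fa$ by
\begin{equation}\label{r}
r(x)(y,b)=\big([x,y],\ x.b+\omega(x,y)\big).
\end{equation}
Evaluating $[r(x),r(y)]-r([x,y])$ on $(z,b)$ shows that $r$ is a representation exactly when
\begin{equation}\label{cocycle}
x.\omega(y,z)-y.\omega(x,z)-\omega([x,y],z)-\omega(y,[x,z])+\omega(x,[y,z])=0
\end{equation}
for all $x,y,z$. The solutions of \eqref{cocycle} form the space $ZL^2(\fg_0,\fa^a)$ of \textit{Leibniz $2$-cocycles} with values in the anti-symmetric module $\fa^a$. For such an $\omega$, the bracket $[(x,a),v]=r(x)v$ makes $\fg_0\oplus\fa$ a Leibniz algebra, denoted by $\fg_0\oplus_\omega\fa$.

\begin{proposition}\label{extension}
Every Leibniz algebra $\fg$ is isomorphic to some $\fg_0\oplus_\omega\fa$, where $\fa$ is the left center $\ker(\ad)$, the representation $r$ is faithful, and $\fg_0$ is the Lie algebra of a simply connected Lie group.
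\end{proposition}

\begin{proof}
By the Leibniz identity, $\fg_0=\ad(\fg)$ is a Lie subalgebra of $\End(\fg)$ and the surjection $\ad:\fg\to\fg_0$ is $\fg_0$-equivariant. Any linear splitting $\fg\simeq\fg_0\oplus\fa$ therefore puts the tautological representation of $\fg_0$ on $\fg$ in the form \eqref{r}. For the group, take the universal cover of the connected Lie subgroup of $GL(\fg)$ with Lie algebra $\fg_0$.
\end{proof}

\section{Lie racks}

\begin{definition}\label{rack}
Let $G$ be a Lie group, $X$ a manifold with a base point $1$, and $p:X\to G$ a smooth map with $p(1)=1$. Let $X'$ be an open neighborhood of $1$ in $X$. A smooth map $(g,x)\mapsto g.x$ from an open subset of $G\times X'$ to $X'$ makes $p$ a \textit{local augmented Lie rack} if
\begin{enumerate}
\item $1.x=x$ for all $x\in X'$, and $g.1=1$ for all $g\in G$;
\item each map $x\mapsto g.x$ is injective, and if $g.(h.x)$ is defined, then $(gh).x$ is defined and equal to it;
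\item $p(g.x)=g\,p(x)\,g^{-1}$ whenever $g.x$ is defined.
\end{enumerate}
If the action is defined on all of $G\times X$, we speak of an \textit{augmented Lie rack}.
\end{definition}

The \textit{rack product} is $x\rhd y=p(x).y$. It is injective in $y$ and satisfies $1\rhd y=y$ and $x\rhd1=1$. Moreover, whenever both sides are defined,
$$
x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z),
$$
because each side equals $(p(x)p(y)).z$. So $\rhd$ is a \textit{local Lie rack} structure.

The \textit{tangent bracket} on $T_1X$ is obtained by differentiating $x\rhd y$ at $1$, first in $y$ and then in $x$ (cf.\ \cite{Kinyon}). Explicitly, if $T(g)\in\End(T_1X)$ is the differential at $1$ of $x\mapsto g.x$, then
\begin{equation}\label{bracket}
[u,v]=dT_1\big(dp_1(u)\big)\,v .
\end{equation}

\section{Lie racks and Leibniz algebras}

In this section $G_0$ is a simply connected Lie group with Lie algebra $\fg_0$, $\fa$ is a representation of $G_0$, $\omega\in ZL^2(\fg_0,\fa^a)$ and $\fg=\fg_0\oplus_\omega\fa$. We write $p:G_0\times\fa\to G_0$ for the projection.

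\subsection{From Leibniz cocycles to a closed formula}

Since $G_0$ is simply connected, $r$ integrates to a representation $R:G_0\to GL(\fg)$. It is block triangular, like $r$:
$$
R(g)(y,b)=\big(\Ad_gy,\ g.b+B(g)y\big),\qquad B(g)\in\Hom(\fg_0,\fa),
$$
with $B(1)=0$ and $dB_1(x)=\omega(x,-)$. For $y\in\fg_0$, define $E(y)\in\End(\fa)$ by
$$
E(y)b=\int_0^1\exp(ty).b\,dt .
$$
Then $E(0)=\id$, and
\begin{equation}\label{E}
E(\Ad_gy)(g.b)=g.\big(E(y)b\big).
\end{equation}
Call a star-shaped open neighborhood $V$ of $0$ in $\fg_0$ \textit{admissible} if $\exp$ maps $V$ diffeomorphically onto an open set $U$, and $E(y)$ is invertible for all $y\in V$. Every small ball is admissible. We fix an admissible $V$, write $\log:U\to V$ for the inverse of $\exp$, and put
$$
D=\{(g,\exp y)\mid y\in V,\ \Ad_gy\in V\}.
$$
This is an open subset of $G_0\times U$ containing $G_0\times\{1\}$ and $\{1\}\times U$.

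We now recall Covez's cocycle. If $M$ is a representation of $G_0$ and $\lambda:\fg_0\to M$ is linear, $\lambda^{eq}$ denotes the $M$-valued $1$-form on $G_0$ which sends the left translate to $g$ of $x\in\fg_0$ to $g.\lambda(x)$. Let $G_0$ act on $\Hom(\fg_0,\fa)$ by $(g.\lambda)(y)=g.\lambda(\Ad_g^{-1}y)$, and let $\tau\omega:\fg_0\to\Hom(\fg_0,\fa)$ be the map $x\mapsto\omega(x,-)$. For $(g,h)\in D$ one sets
$$
I(\omega)(g)=\int_1^g(\tau\omega)^{eq},\qquad
I^2(\omega)(g,h)=\int_{\gamma_{ghg^{-1}}}\big(I(\omega)(g)\big)^{eq},
$$
where $\gamma_k(t)=\exp(t\log k)$ for $k\in U$ and $0\le t\le1$.

\begin{proposition}\label{closed}
The integral $I(\omega)(g)$ is independent of the path from $1$ to $g$. For $(g,h)\in D$ and $y=\log h$, we have
$$
I^2(\omega)(g,h)=E(\Ad_gy)\,B(g)\,y .
$$
\end{proposition}

\begin{proof}
Put $\beta(g)=B(g)\Ad_g^{-1}$. The off-diagonal block of $R(gh)=R(g)R(h)$ gives $B(gh)y=B(g)\Ad_hy+g.(B(h)y)$, that is,
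$$
\beta(gh)=\beta(g)+g.\beta(h).
$$
Differentiating in $h$ at $1$ gives $d\beta=(\tau\omega)^{eq}$. As $\beta(1)=0$, we get $I(\omega)=\beta$ along any path. The path $\gamma_{ghg^{-1}}$ is $t\mapsto\exp(tz)$ with $z=\Ad_gy$, so
\[
I^2(\omega)(g,h)=\int_0^1\exp(tz).\big(\beta(g)z\big)\,dt=E(z)B(g)y.\qedhere
\]
\end{proof}

\subsection{From linear actions to local augmented Lie racks}

Because $V$ is admissible, the map
$$
\Phi:V\times\fa\to U\times\fa,\qquad\Phi(y,b)=\big(\exp y,\ E(y)b\big)
$$
is a diffeomorphism. It satisfies $\Phi(0)=(1,0)$ and $d\Phi_0=\id$. Note that $(g,\exp y)\in D$ exactly when $R(g)(y,b)\in V\times\fa$.

\begin{proposition}\label{linear}
If $v$ and $R(g)v$ lie in $V\times\fa$, the action \eqref{action} satisfies
\begin{equation}\label{key}
g.\Phi(v)=\Phi\big(R(g)v\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $v=(y,b)$ and $h=\exp y$. By \eqref{E} and Proposition \ref{closed},
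\begin{align*}
\Phi\big(R(g)v\big)&=\big(\exp(\Ad_gy),\ E(\Ad_gy)(g.b)+E(\Ad_gy)B(g)y\big)\\
&=\big(ghg^{-1},\ g.(E(y)b)+I^2(\omega)(g,h)\big)=g.\Phi(v).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{integration}
Formula \eqref{action}, for $(g,h)\in D$, makes $p:G_0\times\fa\to G_0$ a local augmented Lie rack with neutral element $(1,0)$ and tangent algebra $\fg$. The map $\Phi$ is a local isomorphism from the exponential rack of $\fg$ to this rack.
\end{corollary}

\begin{proof}
Take $X'=U\times\fa$. By \eqref{key}, the diffeomorphism $\Phi$ identifies \eqref{action} with the linear action $R$ restricted to the open set $V\times\fa$. This gives smoothness and axioms 1 and 2. Axiom 3 is the first component of \eqref{action}. Since $d\Phi_0=\id$, we have $T(g)=R(g)$, so \eqref{bracket} reads $[(x,a),v]=r(x)v$. Finally, for $u=(x,a)$ we have $R(\exp x)=e^{\ad_u}$, so \eqref{key} gives $\Phi(u)\rhd\Phi(v)=\Phi(e^{\ad_u}v)$.
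\end{proof}

\subsection{From Lie algebras to Lie groups}

We use the following classical theorem: \textit{on a simply connected Lie group, every closed $2$-form is exact} (cf.\ \cite[\S1.14]{DK}). The construction of the group below goes back to E.~Cartan \cite{Cartan}; see also \cite{Tuynman}, and \cite{ILM} for this form of the group cocycle. We only normalize it so that its exponential map is $\Phi$.

\begin{proposition}\label{group}
Suppose that $\fg$ is a Lie algebra and that $V$ is a sufficiently small ball. Then the manifold $G_0\times\fa$ has a Lie group structure with unit $(1,0)$ and Lie algebra $\fg$, such that
$$
(g,a)(h,b)(g,a)^{-1}=g.(h,b)\qquad\text{for all }(g,h)\in D\text{ and }a,b\in\fa .
$$
\end{proposition}

\begin{proof}
Anti-symmetry of the bracket forces $\omega$ to be alternating and $\fa$ to be a trivial representation. Hence $\Phi(y,b)=(\exp y,b)$, and \eqref{cocycle} says that the left invariant $2$-form $\tilde\omega$ defined by $\omega$ is closed. Write $\tilde\omega=d\alpha$. As $\overline V$ lies in a larger admissible ball, the function $h\mapsto\int_{\gamma_h}\alpha$ on $U$ extends to a smooth function $\mu$ on $G_0$. After replacing $\alpha$ by $\alpha-d\mu$, the integral of $\alpha$ over every $\gamma_h$ is zero. Initial segments of these paths are again of the same form, so
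\begin{equation}\label{gauge}
\alpha\big(\tfrac{d}{dt}\exp(ty)\big)=0\qquad(y\in V,\ 0\le t\le1).
\end{equation}
In particular $\alpha$ vanishes at $1$.

\textit{The group.} Let $L_g$ denote left translation. The form $L_g^*\alpha-\alpha$ is closed and $G_0$ is simply connected, so
$$
c(g,h)=\int_1^h(L_g^*\alpha-\alpha)
$$
is a well defined smooth function, which vanishes if $g=1$ or $h=1$. Integrating the identity $L_{gh}^*\alpha-\alpha=L_h^*(L_g^*\alpha-\alpha)+(L_h^*\alpha-\alpha)$ from $1$ to $k$ gives $c(gh,k)=c(g,hk)-c(g,h)+c(h,k)$. Therefore
$$
(g,a)(h,b)=\big(gh,\ a+b+c(g,h)\big)
$$
defines a connected Lie group $G$ on $G_0\times\fa$.

\textit{Its Lie algebra.} Let $\theta$ be the left Maurer--Cartan form of $G_0$, and let $b$ be the coordinate on $\fa$. The $\fg$-valued form $\vartheta=(\theta,\,db-\alpha)$ on $G$ is left invariant by the definition of $c$, and it is the identity at $(1,0)$. So it is the Maurer--Cartan form of $G$. On the left invariant vector fields $\xi,\eta$ given by $(x,a)$ and $(y,a')$,
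$$
\vartheta([\xi,\eta])=-d\vartheta(\xi,\eta)=\big([x,y],\omega(x,y)\big).
$$
Thus the Lie algebra of $G$ is $\fg$.

\textit{Its conjugation.} Let $(y,b)\in V\times\fa$. By \eqref{gauge}, $\vartheta$ takes the constant value $(y,b)$ on the velocity of the path $t\mapsto(\exp(ty),tb)$, $0\le t\le1$. Hence $\exp_G=\Phi$ on $V\times\fa$. The representations $\Ad$ and $R\circ p$ of the connected group $G$ have the same differential, so they are equal. If $v$ and $R(g)v$ lie in $V\times\fa$, then \eqref{key} gives
\[
(g,a)\,\Phi(v)\,(g,a)^{-1}=\exp_G\big(R(g)v\big)=\Phi\big(R(g)v\big)=g.\Phi(v).\qedhere
\]
\end{proof}

\subsection{From Leibniz algebras to local augmented Lie racks}

We have now proved the main theorem of \cite{Covez}, in its augmented form.

\begin{theorem}\label{main}
Let $G_0$ be a simply connected Lie group, $\fa$ a representation of $G_0$ and $\omega\in ZL^2(\fg_0,\fa^a)$. Let $V$ be a sufficiently small ball in $\fg_0$.
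\begin{enumerate}
\item The action \eqref{action} defines a local augmented Lie rack $G_0\times_{I^2(\omega)}\fa^a\to G_0$, with neutral element $(1,0)$ and product
\begin{equation}\label{product}
(g,a)\rhd(h,b)=\big(ghg^{-1},\ g.b+I^2(\omega)(g,h)\big),\qquad(g,h)\in D.
\end{equation}
Its tangent algebra is the Leibniz algebra $\fg_0\oplus_\omega\fa$.
\item Every Leibniz algebra is isomorphic to the tangent algebra of a rack of this form, with $\fa$ its left center.
\item If the tangent algebra is a Lie algebra, then $G_0\times\fa$ carries a Lie group structure with that Lie algebra, whose conjugation is given by \eqref{product} on $D$. In particular, the rack attached in 2 to a Lie algebra comes from conjugation in a Lie group.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is Corollary \ref{integration}. Part 2 follows from it and Proposition \ref{extension}, since a representation of $\fg_0$ integrates to $G_0$. Part 3 is Proposition \ref{group}.
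\end{proof}

\subsection{From local actions to global actions}

This subsection is not used above. It settles two points about domains. First, \cite{Covez} works on the set $U_{2\text{-}loc}=\{(g,h)\in G_0\times U\mid ghg^{-1}\in U\}$ rather than on $D$. Second, the axiom $1.x=x$ is stated there for every $x\in G_0\times\fa$, although \eqref{action} only makes sense for $x\in U\times\fa$. The idea of cutting off by an invariant function is due to Bordemann and Wagemann \cite{BW}, and spectral conditions for the injectivity of $\exp$ go back to \cite{LT}. The matrix logarithm makes the argument short.

\begin{proposition}\label{global}
If $V$ is small enough, then $D=U_{2\text{-}loc}$, and $I^2(\omega)$ extends from $D$ to a smooth map $f:G_0\times G_0\to\fa$ such that $g.(h,b)=(ghg^{-1},\,g.b+f(g,h))$ makes $G_0\times\fa$ an augmented Lie rack.
\end{proposition}

\begin{proof}
Let $\pi$ be a representation of $G_0$ which contains $\fa$ and has injective differential. For the extension by the left center, take $\pi=R$. For other data, add to $R$ the representation integrating a faithful representation of $\fg_0$, which exists by Ado's theorem. The spectral radius $\sigma(y)$ of $d\pi(y)$ is continuous and $\Ad$-invariant. Put $W=\{\sigma<1/2\}$ and $K=\{\sigma\le1/4\}$.

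The logarithm series defines a smooth map on the matrices whose eigenvalues satisfy $|z-1|<1$. Since $e^{1/2}-1<1$, we have
\begin{equation}\label{log}
\log\pi(\exp y)=d\pi(y)\qquad(y\in W).
\end{equation}
Hence $\exp$ is an injective immersion on $W$. For $y\in W$, the eigenvalues of $E(y)$ have the form $\int_0^1e^{t\lambda}dt$ with $|\lambda|<1/2$, so they are not zero. Thus $W$ is admissible and $\Ad$-invariant, and $D=U_{2\text{-}loc}$ whenever $V\subset W$.

The set $\exp K$ is closed. Indeed, if $y_n\in K$ and $\exp y_n\to h$, the eigenvalues of $\pi(h)$ satisfy $|z-1|\le e^{1/4}-1$. By \eqref{log}, $y_n$ converges to some $y\in K$, and $h=\exp y$. Now choose a smooth function $\psi$ on the monic polynomials of degree $m=\dim\pi$ which equals $1$ near $t^m$ and vanishes unless all the roots have modulus at most $1/4$. Put $\chi(\exp y)=\psi\big(\det(t-d\pi(y))\big)$ for $y\in W$, and $\chi=0$ outside $\exp K$. Then $\chi$ is a smooth class function on $G_0$, equal to $1$ near $1$.

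By Corollary \ref{integration} applied to $W$, formula \eqref{action} is an action of $G_0$ on all of $(\exp W)\times\fa$ fixing $(1,0)$. This means that, for $k\in\exp W$, the map $f=I^2(\omega)$ satisfies
$$
f(gh,k)=g.f(h,k)+f(g,hkh^{-1}),\qquad f(1,k)=f(g,1)=0 .
$$
These identities are linear in $f$, and $\chi(hkh^{-1})=\chi(k)$. So they hold for all $g,h,k\in G_0$ if we take $f(g,k)=\chi(k)I^2(\omega)(g,k)$, extended by zero. It remains to choose $V\subset W$ such that $\chi=1$ on $U$.
\end{proof}

\begin{remark}
Instead of the left center, one can take for $\fa$ the ideal spanned by the squares $[u,u]$, and for $G_0$ the simply connected group of the Lie algebra $\fg/\fa$. Proposition \ref{global} then gives a global Lie rack integrating $\fg$, which is the conjugation rack of $G_0$ when $\fg$ is a Lie algebra. This recovers the global integration of Leibniz algebras in \cite{BW}, though not the more general statement proved there for augmented Leibniz algebras.
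\end{remark}

\subsection{An example in dimension 5}

\begin{example}
Define $N\in\End(\R^5)$ by $Ne_1=Ne_2=e_3$, $Ne_3=e_4$, $Ne_4=e_5$ and $Ne_5=0$. The non-split Leibniz algebra treated in \cite{Covez} is $\R^5$ with the bracket $[u,v]=(u_1N+u_2N^2)v$. Here $\fa=\langle e_3,e_4,e_5\rangle$ and $G_0=\fg_0=\R^2$. Since $N^4=0$, and $N^3=0$ on $\fa$, we have
\begin{align*}
R(x)&=1+x_1N+(x_2+\tfrac12x_1^2)N^2+(x_1x_2+\tfrac16x_1^3)N^3,\\
E(y)&=1+\tfrac12y_1N+(\tfrac12y_2+\tfrac16y_1^2)N^2 .
\end{align*}
By Proposition \ref{closed}, $I^2(\omega)(x,y)=E(y)\big(R(x)-1\big)(y_1e_1+y_2e_2)$, that is,
$$
I^2(\omega)(x,y)=(y_1+y_2)\begin{pmatrix}
x_1\\[2pt]
x_2+\frac12x_1^2+\frac12x_1y_1\\[2pt]
x_1x_2+\frac16x_1^3+\frac12x_2y_1+\frac14x_1^2y_1+\frac12x_1y_2+\frac16x_1y_1^2
\end{pmatrix}
$$
in the basis $e_3,e_4,e_5$. This agrees with the cocycle computed in \cite{Covez}. The set $V=\fg_0$ is admissible, so in this example $\Phi$ is a global isomorphism from the exponential rack onto Covez's rack.
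\end{example}

\end{document}
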